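\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tmx}{\text{$t$-{\rm Max}}}
\newcommand{\ra}{\Rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Direct limits of Krull and factorial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We show that every GCD domain containing $\Q$ is a direct limit of unique factorization domains, and is a directed union of factorial subrings if it contains an uncountable field. More generally, a Pr\"ufer $v$-multiplication domain (e.g., a generalized Krull domain) containing an uncountable field of characteristic zero is a directed union of Krull domains whose class groups embed in, and exhaust, its $t$-class group. In arbitrary characteristic, every integrally closed almost GCD domain is a direct limit of Krull domains with finite class groups. We show that the factorial domains cannot always be taken Noetherian and that a Schreier domain need not be a limit of factorial domains. Finally, we prove that a domain containing $\Q$ satisfies all universal-existential consequences of unique factorization if and only if it satisfies a local-global principle for divisibility.
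\end{abstract}

\maketitle

\section*{Introduction}

A unique factorization domain (UFD) is a GCD domain with the ascending chain condition on principal ideals. The chain condition is easily lost in a limit: the union of the UFDs $\mathbb C[x^{1/n!}]$ is a GCD domain in which $x$ has no irreducible factor. In the same way, Krull domains are the Pr\"ufer $v$-multiplication domains (P$v$MDs) with the ascending chain condition on divisorial ideals, and Ribenboim's generalized Krull domains lie between the two classes. Much of multiplicative ideal theory pursues the analogy between these larger classes and the classical ones. For example, Houston and Zafrullah \cite[Theorem 5.9]{hz} characterized generalized Krull domains as the $t$-super potent domains of $t$-dimension one, in parallel with the characterization of Krull domains by $t$-invertibility. Our purpose is to show that in equal characteristic zero there is more than an analogy. \emph{Every} GCD domain is a direct limit of UFDs, and \emph{every} P$v$MD is a direct limit of Krull domains whose class groups embed in its own.

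We review the terminology. Let $R$ be a domain with quotient field $K$. For a nonzero fractional ideal $I$, set $I^{-1}=(R:_K I)$ and $I^v=(I^{-1})^{-1}$, and let $I^t$ be the union of the $J^v$ with $0 \ne J \subseteq I$ finitely generated. If $I=I^t$, then $I$ is a \emph{$t$-ideal}, and it has \emph{finite type} if $I=J^t$ with $J$ finitely generated. We write $\tmx(R)$ for the set of maximal proper integral $t$-ideals. The domain $R$ is \emph{$v$-coherent} if $J^{-1}$ has finite type for all nonzero finitely generated $J$, and it is a \emph{P$v$MD} if $R_M$ is a valuation domain for all $M \in \tmx(R)$. In a P$v$MD we have
$$I^t=\bigcap_{M \in \tmx(R)} IR_M \qquad \text{and} \qquad I^tR_M=IR_M \quad (M \in \tmx(R))$$
for every nonzero fractional ideal $I$, and the fractional $t$-ideals of finite type form a group $\mc T(R)$ with product $(IJ)^t$ and inverse $I^{-1}$; see \cite[Section 3]{k}. The quotient of $\mc T(R)$ by the principal ideals is the \emph{$t$-class group} $\Cl_t(R)$. For a Krull domain it is the usual class group $\Cl(R)$. The GCD domains are the P$v$MDs with trivial $t$-class group \cite{bz}. An \emph{almost GCD domain} is one in which, for all nonzero $a,b$, the ideal $a^nR \cap b^nR$ is principal for some $n \ge 1$; the integrally closed ones are the P$v$MDs with torsion $t$-class group \cite{z1}. Finally, a \emph{Schreier domain} \cite{c} is an integrally closed domain whose group of divisibility has the Riesz interpolation property.

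Direct limits of UFDs are Schreier domains. Conditions for such a limit to be a UFD or a GCD domain have been studied in \cite{aaz,gu,lu}. We go in the opposite direction, where the closest results known to us are of two kinds. If one ignores addition, then the theorem of Grillet \cite{gr} and Effros, Handelman, and Shen \cite{ehs} shows that the group of divisibility of any Schreier domain is a direct limit of groups $\Z^n$ with the product order, and Marra \cite{ma} obtained a directed union for lattice-ordered groups. For rings, Zariski's local uniformization theorem \cite{za} shows that a valuation domain containing $\Q$ is a directed union of regular local rings. On the other hand, a B\'ezout domain need not be a direct limit of PIDs, since H\"agg and M\"ortberg \cite{hm} have constructed one that is not an elementary divisor domain. Our method uses resolution of singularities and finite generation of class groups of arithmetic schemes. The idea of removing a class group by adjoining a variable for each of its generators comes from the theory of Cox rings \cite{bh,ekw}.

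In Section~\ref{s:affine} we relate the $t$-ideals of a P$v$MD to divisors on models of its finitely generated subrings. Section~\ref{s:krull} contains the main result, Theorem~\ref{t:main}, on the approximation of P$v$MDs by Krull domains. In Section~\ref{s:gcd} we deduce that a domain containing $\Q$ is a GCD domain if and only if it is a $v$-coherent direct limit of UFDs; if it contains an uncountable field, ``direct limit'' may be replaced by ``directed union.'' In positive and mixed characteristic we obtain UFDs when $K$ is algebraically closed or has small transcendence degree. In general we obtain only Krull domains with finite class groups (Theorem~\ref{t:agcd} and Remark~\ref{r:charp}). The examples of Section~\ref{s:examples} show that the UFDs cannot be required to be Noetherian, that the Grillet--Effros--Handelman--Shen theorem does not carry over to Schreier domains, and that subrings do not always suffice. In Section~\ref{s:consequences} we determine the universal-existential consequences of unique factorization (Theorem~\ref{t:ae}), and we end by answering a question from \cite{hz}.

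\section{Basic results on affine subrings} \label{s:affine}

Throughout, $R$ is a domain with quotient field $K$. We put $k=\Q$ if $\Q \subseteq R$, and otherwise we let $k$ be the prime subring of $R$. For standard facts on Krull domains we refer to \cite{f}.

\begin{definition} \label{d:model} An \emph{affine subring} of $R$ is a finitely generated $k$-subalgebra $A$. A \emph{model} of $A$ is a normal integral scheme $Y$ with a proper birational morphism $Y \to \Spec A$. We call $R$ \emph{resolvable} if each affine subring of $R$ is contained in an affine subring that has a regular model. We say that $R$ \emph{has enough units} if its units generate a field of infinite transcendence degree over the prime field.
\end{definition}

For instance, $R$ has enough units if it contains an uncountable field, or if it is local and $K$ has infinite transcendence degree. For a model $Y$, we regard $\Pic(Y)$ as a subgroup of the Weil divisor class group $\Cl(Y)$. The two groups coincide if $Y$ is regular, and $Y$ is called \emph{$\Q$-factorial} if $\Cl(Y)/\Pic(Y)$ is a torsion group. The first lemma collects the known geometric results that we need.

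\begin{lemma} \label{l:models} Let $A$ be an affine subring of $R$. \begin{enumerate}
\item For every model $Y$ of $A$, the group $\Cl(Y)$ is finitely generated.
\item $A$ has a $\Q$-factorial model.
\item $R$ is resolvable in each of the following cases: \begin{enumerate}
\item $\Q \subseteq R$;
\item $R$ is integrally closed and $K$ is algebraically closed;
\item $K$ has transcendence degree at most $3$ over $\mathbb F_p$ or at most $2$ over $\Q$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof} (1) A normal domain $C$ that is finitely generated as a $\Z$-algebra has finitely generated class group. This goes back to Roquette; see \cite{ka}. Now $Y$ has a dense affine open subset $U$ whose ring is a localization of such a $C$. The map $\Cl(C) \to \Cl(U)$ is onto, and the kernel of $\Cl(Y) \to \Cl(U)$ is generated by the finitely many prime divisors in $Y \setminus U$.

(2) Let $F$ be the quotient field of $A$. By de Jong's theorem \cite[Theorem 5.13 and Corollary 5.15]{dj} (see also \cite[Section 4.1]{cd}), there are a regular integral scheme $Y'$, projective over $A$, whose function field $F'$ is a finite extension of $F$, and a finite group $G$ of $A$-automorphisms of $Y'$ such that $(F')^G/F$ is purely inseparable. If $(F')^G=F$, put $Y=Y'/G$. Otherwise, give the space $Y'/G$ the structure sheaf $\mc O_{Y'/G} \cap F$, and call the result $Y$. For each affine open $\Spec C$ of $Y'/G$, the ring $C \cap F$ contains $A$ and a Frobenius power of $C$. It is therefore a normal finitely generated $A$-algebra with quotient field $F$, over which $C$ is finite. In both cases $Y' \to Y$ is finite and surjective, and so $Y$ is a model of $A$.

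Let $Z$ be a prime divisor of $Y$, and let $Z'$ be a prime divisor of $Y'$ over $Z$, of residue degree $e$. For $y \in Y$, the divisor $Z'$ has a single equation on the regular semilocal ring of $Y'$ over $y$. The norm of this equation is an equation for $eZ$ at $y$. Hence $eZ$ is Cartier.

(3) Case (a) is Hironaka's theorem \cite{hi}. In case (c), affine subrings are excellent of dimension at most three, and they have regular models by \cite[Theorem 1.1]{cp}. In case (b), embed the field $F'$ above in $K$ over $F$. The integral closure of $A$ in $F'$ is then an affine subring of $R$, and $Y'$ is a regular model of it.
\end{proof}

For the rest of this section and in the next, $R$ is a P$v$MD, and $M$ always denotes an element of $\tmx(R)$. Our theorems are trivial for fields, so we assume that $R \ne K$. For an affine subring $A$, put
$$A^{\dagger}=\bigcap_M A_{M \cap A}.$$
Then $A \subseteq A^{\dagger} \subseteq R$, and $A^{\dagger}$ increases with $A$.

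\begin{lemma} \label{l:finite} Let $\Sigma$ be a finite subset of $K$. Then every sufficiently large affine subring $A$ satisfies $\Sigma \cap R_M \subseteq A_{M \cap A}$ for all $M$.
\end{lemma}
\begin{proof} For each $u \in \Sigma$, write $(1,u)^{-1}=(c_1, \ldots, c_r)^t$, and require $A$ to contain all the $c_i$ and $c_iu$. If $u \in R_M$, then $(1,u)^{-1} \nsubseteq M$. Since $M$ is a $t$-ideal, some $c_i$ is not in $M$, and $u=(c_iu)/c_i \in A_{M \cap A}$.
\end{proof}

Let $Y$ be a model of an affine subring $A$ with quotient field $F$. By the valuative criterion of properness, the valuation ring $R_M \cap F$ dominates the local ring $\mc O_M$ of a unique point $y_M \in Y$. Note that $A_{M \cap A} \subseteq \mc O_M$. For a Cartier divisor $D$ on $Y$, let $z_{D,M} \in F$ be a local equation of $D$ at $y_M$.

\begin{lemma} \label{l:pullback} For each Cartier divisor $D$ on $Y$, there is a unique $D^R \in \mc T(R)$ such that $D^RR_M=z_{D,M}R_M$ for all $M$. The map $D \mapsto D^R$ is a homomorphism, and it induces a homomorphism $\theta_Y: \Pic(Y) \to \Cl_t(R)$.
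\end{lemma}
\begin{proof} Cover $Y$ by finitely many affine open sets $Y_j=\Spec k[\Sigma_j]$, with $\Sigma_j \subseteq F$ finite, such that $D$ has an equation $z_j$ on $Y_j$. Since $Y$ is separated, $Y_i \cap Y_j=\Spec k[\Sigma_i \cup \Sigma_j]$. Hence there is an $m \ge 1$ such that each $z_j/z_i$ is a polynomial over $k$ of degree at most $m$ in the elements of $\Sigma_i \cup \Sigma_j$. Choose finitely generated ideals $J_j$ of $R$ with $J_j^t=(1,\Sigma_j)^{-1}$, and put $I=\sum_j z_jJ_j^m$.

Suppose that $y_M \in Y_i$. Then $\Sigma_i \subseteq R_M$, and so $J_iR_M=R_M$. Since $J_j\Sigma_j \subseteq R$, we also have $(z_j/z_i)J_j^m \subseteq R_M$ for every $j$. Thus $IR_M=z_iR_M$, and we may take $D^R=I^t$. The remaining assertions hold because a $t$-ideal is determined by its localizations at the ideals $M$.
\end{proof}

\section{Approximation by Krull domains} \label{s:krull}

The following construction is the main step. It adjoins to a model one variable for each of finitely many generators of $t$-ideals of $R$, and then retains only those prime divisors that pass through the center of some $R_M$.

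\begin{proposition} \label{p:construction} Let $A$ be an affine subring of the P$v$MD $R$, and let $Y$ be a $\Q$-factorial model of $A$. Then there are a Krull domain $B \supseteq A^{\dagger}$, a homomorphism $\varphi:B \to R$, and an affine subring $A' \supseteq A$ with the following properties. \begin{enumerate}
\item $\varphi$ is the identity on $A^{\dagger}$, and $\varphi(B) \subseteq (A')^{\dagger}$.
\item $\Cl(B)$ is finitely generated and has a subgroup of finite index isomorphic to $\im \theta_Y$. If $Y$ is regular, then $\Cl(B) \cong \im \theta_Y$.
\item If $R$ has enough units, then $\varphi$ is injective.
\item Suppose that $Y$ is regular and $R$ has enough units, and identify $B$ with $\varphi(B)$. Then each $B_{M \cap B}$ is a regular local ring. Moreover, $I \mapsto (IR)^t$ is a homomorphism $\mc T(B) \to \mc T(R)$ whose image contains $D^R$ for every divisor $D$ on $Y$, and it induces the isomorphism in {\rm (2)}.
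\end{enumerate}
\end{proposition}
\begin{proof} Let $F$ be the quotient field of $A$, and write $\theta=\theta_Y$.

\emph{Step 1: The choice of generators.} Consider a finite list of pairs $(D_1,s_1), \ldots, (D_n,s_n)$, where $D_i$ is a Cartier divisor on $Y$ and $0 \ne s_i \in D_i^R$. Put $z_{i,M}=z_{D_i,M}$, so that $s_i/z_{i,M} \in R_M$. Call $i$ \emph{active at $M$} if $s_i/z_{i,M}$ is a unit of $R_M$. We claim that the list can be chosen so that:
\begin{enumerate}
\item[(a)] for each $M$, the classes of the $D_i$ with $i$ active at $M$ generate $\Pic(Y)$ as a monoid;
\item[(b)] the classes of the $D_i$ with $i$ active at every $M$ generate the group $\ker \theta$.
\end{enumerate}
By Lemma~\ref{l:models}(1), finitely many Cartier divisors generate $\Pic(Y)$ as a monoid. For each such divisor $D$, write $D^R=(a_1, \ldots, a_r)^t$ with all $a_l \ne 0$, and put the pairs $(D,a_l)$ on the list. Since $R_M$ is a valuation domain, one of the $a_l$ generates $D^RR_M$. This gives (a). Next take finitely many Cartier divisors $D$ whose classes generate $\ker \theta$, and for each of them add a pair $(D,s)$ with $D^R=sR$. This gives (b), since $D_i^R=s_iR$ whenever $i$ is active at every $M$.

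Multiplying the $s_i$ by units of $R$ does not affect (a) or (b). If $R$ has enough units, we multiply them by units that are algebraically independent over $F(s_1, \ldots, s_n)$. In that case, then, we may assume that $s_1, \ldots, s_n$ are algebraically independent over $F$.

\emph{Step 2: The ring $B$.} Let $T=(T_1, \ldots, T_n)$ be indeterminates. For an affine open set $U \subseteq Y$ on which each $D_i$ has an equation $z_i$, consider
$$\Spec \mc O_Y(U)[T_1/z_1, \ldots, T_n/z_n].$$
These schemes glue to a vector bundle $\pi:E \to Y$. The scheme $E$ is Noetherian, separated, and normal, with function field $F(T)$, and it is regular if $Y$ is. The map $\pi^*:\Cl(Y) \to \Cl(E)$ is an isomorphism. Indeed, the prime divisors that miss the generic fiber are the inverse images of the prime divisors of $Y$, and the ring $F[T]$ of the generic fiber is a UFD with unit group $F^*$. If $H_i$ is the prime divisor with local equation $T_i/z_i$, then
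\begin{equation} \label{e:div} \dv(T_i)=H_i+\pi^*D_i. \end{equation}

Let $P$ be the kernel of the $F$-homomorphism $F[T] \to K$ sending $T_i$ to $s_i$, and let $\varphi:F[T]_P \to K$ be the induced map. Then $\varphi$ takes $\mc O_M[T_1/z_{1,M}, \ldots, T_n/z_{n,M}]$ into $R_M$. Let $S_M$ be the localization of this polynomial ring at the inverse image of $MR_M$. Thus $S_M$ is the local ring of a point $x_M \in E$ over $y_M$, we have $S_M \subseteq F[T]_P$, and $\varphi:S_M \to R_M$ is a local homomorphism. In particular, $x_M \notin H_i$ if and only if $i$ is active at $M$. Put
$$B=\bigcap_M S_M.$$
Since $A_{M \cap A} \subseteq \mc O_M \subseteq S_M$, the ring $B$ contains $A^{\dagger}$, and $\varphi$ is the identity on $A^{\dagger}$. If $R$ has enough units, then $P=(0)$, which proves (3).

Now cover $Y$ by finitely many open sets $Y_j=\Spec k[\Sigma_j]$, with $\Sigma_j$ finite, on which the $D_i$ have equations $z_{ij}$. Choose $A' \supseteq A$ by applying Lemma~\ref{l:finite} to the set consisting of all the $s_i/z_{ij}$ and all the elements of the $\Sigma_j$. If $y_M \in Y_j$, then $S_M$ is the localization of $k[\Sigma_j,T_1/z_{1j}, \ldots, T_n/z_{nj}]$ at the inverse image of $MR_M$. The generators of this ring are mapped by $\varphi$ into $R_M$, and hence into $A'_{M \cap A'}$. Since $R_M$ dominates $A'_{M \cap A'}$, it follows that $\varphi(S_M) \subseteq A'_{M \cap A'}$. This proves (1).

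\emph{Step 3: The prime divisors of $B$.} Let $\mc P$ be the set of prime divisors of $E$ that contain at least one of the points $x_M$. Since each $S_M$ is normal and Noetherian,
$$B=\{u \in F(T) \mid u \in \mc O_{E,Z} \text{ for all } Z \in \mc P\}.$$
This is a locally finite intersection of discrete valuation rings, and so $B$ is a Krull domain. We claim that $S_M$ is the localization of $B$ at $B \cap \varphi^{-1}(M)$.

Let $Z$ be a prime divisor of $E$ with $x_M \notin Z$. Since $Y$ is $\Q$-factorial, some positive multiple $eZ$ is linearly equivalent to $\pi^*D$ with $D$ Cartier. By (a), $D$ is linearly equivalent to $\sum n_iD_i$, where $n_i \ge 0$ and the sum is over the indices active at $M$. By \eqref{e:div}, there is an element $b \in F(T)$ with
$$\dv(b)=eZ+\sum n_iH_i.$$
This divisor is effective and misses $x_M$. Hence $b$ lies in $B$, is a unit of $S_M$, and vanishes along $Z$. Now a nonzero $u \in S_M$ has finitely many polar divisors, none of which contains $x_M$. Multiplying $u$ by a suitable product of such elements $b$ therefore puts it in $B$. This proves the claim.

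It follows that $B$ has quotient field $F(T)$ and that $\mc O_{E,Z}$ is a localization of $B$ for each $Z \in \mc P$. These rings are distinct because $E$ is separated. They are therefore exactly the localizations of $B$ at its height-one primes. Consequently, $\Cl(B)$ is the quotient of $\Cl(E)$ by the classes of the prime divisors not in $\mc P$. Using $\pi^*$, we write $\Cl(B)=\Cl(Y)/N$.

\emph{Step 4: The class group.} We show that $N \cap \Pic(Y)=\ker \theta$. If $i$ is active at every $M$, then $H_i \notin \mc P$, and the class of $D_i$ lies in $N$ by \eqref{e:div}. Hence $\ker \theta \subseteq N$ by (b). Conversely, let $D$ be a Cartier divisor whose class lies in $N$. Then there is a nonzero $g \in F(T)$ such that $\dv(g)-\pi^*D$ has no component in $\mc P$. Thus $g/z_{D,M}$ is a unit of $S_M$ for every $M$. In particular, $g \in F[T]_P$, and $\varphi(g)R_M=z_{D,M}R_M$ for every $M$. Therefore $D^R=\varphi(g)R$, and the class of $D$ lies in $\ker \theta$.

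We conclude that $\im \theta \cong \Pic(Y)/\ker \theta$ embeds in $\Cl(B)$, and that the cokernel is a quotient of $\Cl(Y)/\Pic(Y)$. The latter group is finitely generated and torsion, and it is trivial if $Y$ is regular. This proves (2).

\emph{Step 5: Extension of ideals.} Under the hypotheses of (4), the ring $B_{M \cap B}=S_M$ is regular. Let $I \in \mc T(B)$. Its divisor is the restriction to $\mc P$ of $\dv(g)+\pi^*D$ for some nonzero $g \in F(T)$ and some divisor $D$ on $Y$, and all such pairs $(g,D)$ occur. Divisorial ideals of a Krull domain localize, so that $IS_M=gz_{D,M}S_M$. Hence $IR_M=gD^RR_M$ for every $M$, that is, $(IR)^t=gD^R$. The assertions of (4) follow.
\end{proof}

Property (1) of the proposition is what allows these rings to be assembled into a direct system.

\begin{theorem} \label{t:main} Let $R$ be a P$v$MD. \begin{enumerate}
\item $R$ is a direct limit of Krull domains $B_{\lambda}$ such that each $\Cl(B_{\lambda})$ is finitely generated and has a subgroup of finite index that embeds in $\Cl_t(R)$.
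\item If $R$ is resolvable {\rm (}e.g., if $\Q \subseteq R${\rm )}, then the $B_{\lambda}$ may be chosen so that $\Cl(B_{\lambda})$ itself embeds in $\Cl_t(R)$.
\item If $R$ has enough units, then in {\rm (1)} and {\rm (2)} the limit may be taken to be a directed union of subrings.
\item If $R$ is resolvable and has enough units, then these subrings may be chosen so that, in addition: \begin{enumerate}
\item $(B_{\lambda})_{M \cap B_{\lambda}}$ is a regular local ring for each $M \in \tmx(R)$;
\item $I \mapsto (IR)^t$ is a homomorphism $\mc T(B_{\lambda}) \to \mc T(R)$ that induces an injection $\Cl(B_{\lambda}) \to \Cl_t(R)$;
\item each element of $\mc T(R)$ is in the image of $\mc T(B_{\lambda})$ for all sufficiently large $\lambda$. In particular, $\Cl_t(R)=\bigcup_{\lambda} \Cl(B_{\lambda})$.
\end{enumerate}
\end{enumerate}
In all cases the $B_{\lambda}$ contain $k$.
\end{theorem}
\begin{proof} If $R$ is resolvable, let $\mc A$ be the set of affine subrings having a regular model, and choose such a model for each. Otherwise, let $\mc A$ be the set of all affine subrings, and choose a $\Q$-factorial model for each. In either case $\mc A$ is directed under inclusion and has union $R$. For $A \in \mc A$, let $B_A$, $\varphi_A$, and $A'$ be given by Proposition~\ref{p:construction}.

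Order $\mc A \times \mathbb N$ by declaring $(A_1,m_1)<(A_2,m_2)$ if $A_1' \subseteq A_2$ and $m_1<m_2$. This is a directed set with no maximal element. Attach the ring $B_A$ to the index $(A,m)$. For $(A_1,m_1)<(A_2,m_2)$, take as transition map the composite
$$B_{A_1} \xrightarrow{\ \varphi_{A_1}\ } (A_1')^{\dagger} \subseteq A_2^{\dagger} \subseteq B_{A_2}.$$
Since $\varphi_{A_2}$ is the identity on $A_2^{\dagger}$, these maps form a direct system, and the $\varphi_A$ induce a homomorphism from its limit to $R$. This homomorphism is surjective because $A \subseteq \varphi_A(B_A)$. It is injective because $\ker \varphi_A$ is killed by each transition map to a strictly larger index. Statements (1), (2), (3), (4a), and (4b) now follow from the proposition.

For (4c), let $I=(a_1, \ldots, a_r)^t$ with all $a_i \ne 0$. Take $A \in \mc A$ so large that its quotient field contains the $a_i$ and the conclusion of Lemma~\ref{l:finite} holds for the set of quotients $a_i/a_j$. On the chosen regular model of $A$, let $D$ be the coefficientwise minimum of the divisors $\dv(a_i)$. Given $M$, choose $j$ with $IR_M=a_jR_M$. Then $a_i/a_j \in A_{M \cap A} \subseteq \mc O_M$ for all $i$, so that $a_j$ is a local equation of $D$ at $y_M$. Hence $I=D^R$, and Proposition~\ref{p:construction}(4) applies.
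\end{proof}

Theorem~\ref{t:main} applies in particular to generalized Krull domains, that is, to completely integrally closed $t$-super potent domains \cite[Theorem 5.9]{hz}. If such a domain contains an uncountable field of characteristic zero, then each of its $t$-ideals of finite type is extended from a divisorial ideal of one of the Krull subrings $B_{\lambda}$, and it is principal exactly when that divisorial ideal is.

\section{GCD domains} \label{s:gcd}

\begin{theorem} \label{t:gcd} Let $R$ be a domain containing $\Q$ or, more generally, a resolvable domain. The following statements are equivalent. \begin{enumerate}
\item $R$ is a GCD domain.
\item $R$ is $v$-coherent and is a direct limit of UFDs.
\end{enumerate}
If $R$ has enough units, they are also equivalent to: \begin{enumerate}
\item[(3)] $R$ is $v$-coherent and is a directed union of subrings that are UFDs.
\end{enumerate}
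\end{theorem}
\begin{proof} A GCD domain is a $v$-coherent P$v$MD with trivial $t$-class group, and a Krull domain with trivial class group is a UFD. Hence (1) $\ra$ (2) and (1) $\ra$ (3) follow from Theorem~\ref{t:main}(2,3). The implication (3) $\ra$ (2) is trivial.

The implication (2) $\ra$ (1) is known (cf.\ \cite[Theorem 3.6]{z2}), and we recall the argument. For nonzero $a,b \in R$, write $aR \cap bR=ab(a,b)^{-1}=(c_1, \ldots, c_r)^t$, with $c_i=au_i=bv_i$. These elements and equations lift to one of the UFDs of the system. Let $m \in R$ be the image of a least common multiple of the lifts of $a$ and $b$. Then $m \in aR \cap bR$, and $m$ divides each $c_i$. Therefore $aR \cap bR=mR$.
\end{proof}

The next result requires no hypothesis on the characteristic.

\begin{theorem} \label{t:agcd} Every integrally closed almost GCD domain, and in particular every GCD domain, is a direct limit of Krull domains with finite class groups. If it has enough units, it is a directed union of such subrings.
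\end{theorem}
\begin{proof} Such a domain is a P$v$MD with torsion $t$-class group. The groups $\Cl(B_{\lambda})$ in Theorem~\ref{t:main}(1,3) are then finitely generated torsion groups.
\end{proof}

\begin{remark} \label{r:charp} We do not know whether every GCD domain of positive or mixed characteristic is a direct limit of UFDs. By Theorem~\ref{t:gcd}, this would follow from resolution of singularities for schemes of finite type over $\Z$. The statement itself has consequences of the same nature as local uniformization. Let $V$ be a valuation domain with maximal ideal $\tau V \ne (0)$, let $A$ be a finitely generated subring containing $\tau$, and suppose that the inclusion $A \to V$ factors through a UFD $B$. Exactly one prime factor $q$ of $\tau$ in $B$, counted with multiplicity, maps to a nonunit of $V$. Hence $A$ lies in the discrete valuation ring $B_{(q)}$, which has uniformizer $\tau$. Compare the uniformization hypotheses discussed in \cite{adf}.
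\end{remark}

\section{Examples} \label{s:examples}

The rings $B_{\lambda}$ in Theorem~\ref{t:main} are intersections of local rings of schemes of finite type, and one might hope to make them Noetherian. This can fail even when $R$ is already a UFD.

\begin{example} \label{e:noetherian} There is a UFD containing $\Q$ that is not a direct limit of Noetherian UFDs.
\end{example}
\begin{proof} Let $R$ be the kernel of the locally nilpotent derivation
$$X_1^3\frac{\partial}{\partial X_2}+X_2\frac{\partial}{\partial X_3}+X_3\frac{\partial}{\partial X_4}+X_1^2\frac{\partial}{\partial X_5}$$
of $\Q[X_1, \ldots, X_5]$. Then $R$ is factorially closed in the polynomial ring and is therefore a UFD. Daigle and Freudenburg \cite{df} showed that $R$ is not a finitely generated $\Q$-algebra. Since $R$ is graded for the weights $1,3,3,3,2$, with $\Q$ in degree zero, it is not Noetherian.

By a theorem of Nagata \cite[Chapter V]{n} (see also \cite{w}), the intersection of a normal affine domain over a field with an intermediate field of its quotient field is an ideal transform of an affine domain. Since $R=K \cap \Q[X_1, \ldots, X_5]$, there are an affine subring $C$ of $R$ and nonzero $a_1, \ldots, a_r \in C$ with $R=\bigcap_i C[1/a_i]$. A common divisor $d$ of the $a_i$ in $R$ is a unit, since $1/d \in R[1/a_i]=C[1/a_i]$ for each $i$.

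Suppose that $R$ is a direct limit of Noetherian UFDs. After localizing, we may assume that in each of them the elements that map to units of $R$ are units; in particular, they contain $\Q$. Since $C$ is finitely presented over $\Q$, the inclusion $C \to R$ factors as $C \to B \xrightarrow{\psi} R$, where $B$ is one of these UFDs. A greatest common divisor of the $a_i$ in $B$ maps to a unit of $R$ and is therefore a unit. Hence
$$B=\bigcap_i B[1/a_i] \supseteq \bigcap_i C[1/a_i]=R.$$
The restriction of $\psi$ to this copy of $R$ is the identity, because it is the identity on $C$. Thus $\psi$ is onto and $R$ is Noetherian, a contradiction.
\end{proof}

The group of divisibility of a Schreier domain is a direct limit of groups of divisibility of UFDs \cite{ehs,gr}. The domain itself need not be a limit of UFDs.

\begin{example} \label{e:schreier} There is a one-dimensional local Schreier domain containing $\mathbb C$ that is not a direct limit of GCD domains.
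\end{example}
\begin{proof} Let $L=\mathbb C(\xi,\eta)$, where $\eta^2=\xi^3-\xi$. Let $V=L+N$ be the valuation ring of the field of Puiseux series over $L$, with maximal ideal $N$ and valuation $v$, and put $R=\mathbb C+N$. Then $R$ is one-dimensional, local, and integrally closed. For $a,b \in K^*$, we have $b/a \in R$ if and only if $aR=bR$ or $v(a)<v(b)$. Suppose that $a_1$ and $a_2$ both divide $b_1$ and $b_2$. If some $a_i$ is associated to some $b_j$, then $a_i$ interpolates. Otherwise, any element whose value lies strictly between $\max v(a_i)$ and $\min v(b_j)$ does. Hence $R$ is a Schreier domain.

We claim that if nonzero elements of a GCD domain satisfy
\begin{equation} \label{e:cubic} zy^2=x(x^2-z^2), \end{equation}
then $xz$ is a unit times a square. This is the classical descent argument. Write $x=da$ and $z=db$ with $a,b$ coprime. Then $c=by/d$ satisfies $c^2=ab(a^2-b^2)$ and hence lies in the domain. Since $ab$ and $a^2-b^2$ are coprime, $\gcd(ab,c)^2=\gcd(a^2b^2,c^2)=ab$ up to units, and the claim follows. It then holds in every direct limit of GCD domains as well.

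In $R$, take $0 \ne z \in N$, $x=\xi z$, and $y=\eta z$. Then \eqref{e:cubic} holds. If $xz=uw^2$ with $u$ a unit of $R$, then $\xi=u(w/z)^2$, and reduction modulo $N$ shows that $\xi$ is a square in $L$. Its square root would be a function of degree one on a curve of genus one, which is impossible.
\end{proof}

Finally, some hypothesis such as the existence of enough units is needed in order to obtain subrings.

\begin{example} \label{e:union} There is a B\'ezout domain containing $\Q$ that is not a directed union of UFDs.
\end{example}
\begin{proof} Let $R_n=\Q[\cos(x/2^n),\sin(x/2^n)]$, a ring of functions of a real variable $x$, and let $R=\bigcup_{n \ge 0} R_n$. Each $\Spec R_n$ is the complement of a point of degree two in $\mathbb P^1_{\Q}$. Thus $R_n$ is a Dedekind domain in which a nonzero ideal $I$ is principal if and only if $\dim_{\Q} R_n/I$ is even. In particular, $R_n$ is not a UFD. Since $R_{n+1}$ is finite and locally free of rank two over $R_n$, every ideal of $R_n$ becomes principal in $R_{n+1}$. Hence $R$ is a B\'ezout domain. Repeated use of the identity $1-\cos x=2(1-\cos(x/2))(1+\cos(x/2))$ shows that $R$ is not a UFD.

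If $R$ were a directed union of UFDs, then, localizing one of them at the nonzero integers, we would obtain a UFD $B$ with $R_0 \subseteq B \subseteq R$. Since $R$ is integral over $R_0$, we have $B=R \cap F$, where $F$ is the quotient field of $B$. Put $w_n=e^{ix/2^n}$. Then $F(i)$ lies between $\Q(i,w_0)$ and $K(i)=\bigcup_n \Q(i,w_n)$. A subfield of index $d$ in $\Q(i,w_n)$ that contains $\Q(i,w_0)$ also contains $w_n^d$, as one sees from the norm of $w_n$, and so it equals $\Q(i,w_n^d)$. Therefore $F(i)$ is $K(i)$ or one of the fields $\Q(i,w_n)$. Intersecting with $K$, we find that $B$ is $R$ or one of the $R_n$, a contradiction.
\end{proof}

\section{Consequences of unique factorization} \label{s:consequences}

Example~\ref{e:schreier} exhibits a consequence of unique factorization that does not follow from the Schreier property. In this section we find all consequences of this form.

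A \emph{$\forall\exists$-sentence} is a sentence $\forall x \exists y\, \Phi(x,y)$, where $x$ and $y$ are finite tuples of variables and $\Phi$ is a Boolean combination of polynomial equations over $\Z$. A domain $R$ is \emph{existentially closed} in a domain $S \supseteq R$ if every finite system of polynomial equations and inequations over $R$ that is solvable in $S$ is solvable in $R$. A $\forall\exists$-sentence passes from the members of a directed family to their union, and from a domain to any subring that is existentially closed in it. For these facts, the compactness theorem, and ultrapowers, see \cite{ho}.

\begin{definition} \label{d:hasse} A \emph{divisibility system} over $R$ in $n \ge 0$ unknowns is a finite list of pairs $(a_j,m_j) \in K^* \times \Z^n$. It is \emph{solvable} in a domain $S \supseteq R$ if there is an $n$-tuple $x$ of nonzero elements of the quotient field of $S$ such that $a_jx^{m_j} \in S$ for all $j$. We say that $R$ satisfies the \emph{local-global principle for divisibility} if each divisibility system that is solvable in every valuation overring of $R$ is solvable in $R$.
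\end{definition}

For $n=0$ the principle says that $R$ is integrally closed, and for $n=1$ and $m_j=\pm 1$ it yields Riesz interpolation. In Example~\ref{e:schreier} it fails for the system $(\xi,-2)$, $(\xi^{-1},2)$. The ring in the next proof is a graded GCD domain of the kind studied in \cite{aa}.

\begin{lemma} \label{l:ec} If $R$ contains $\Q$ and satisfies the local-global principle for divisibility, then $R$ is existentially closed in a GCD domain.
\end{lemma}
\begin{proof} Let $\Gamma$ be the product of the value groups of all valuation overrings of $R$, with the product order. It is a torsion-free lattice-ordered group. Let $\nu:K^* \to \Gamma$ be the diagonal map. For a nonzero element $f=\sum a_{\gamma}X^{\gamma}$ of the group ring $K[\Gamma]$, put
$$c(f)=\inf \{\nu(a_{\gamma})+\gamma \mid a_{\gamma} \ne 0\}.$$
By Gauss's lemma each coordinate of $c$ is a valuation. Hence the $f$ with $c(f) \ge 0$, together with $0$, form a domain $C \supseteq R$. For nonzero $f,g \in C$, the element $f$ divides $g$ in $C$ if and only if it does so in $K[\Gamma]$ and $c(f) \le c(g)$. Now $K[\Gamma]$ is a GCD domain \cite{gp}. Multiplying a greatest common divisor $h$ of $f$ and $g$ in $K[\Gamma]$ by a suitable unit $X^{\gamma}$, we may arrange that $c(h)=\inf\{c(f),c(g)\}$. Then $h$ is a greatest common divisor of $f$ and $g$ in $C$. Thus $C$ is a GCD domain.

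Suppose that $f_1, \ldots, f_r \in C$ satisfy a finite system of equations and inequations over $R$. We may combine the inequations into a single one, $g(f_1, \ldots, f_r) \ne 0$. Let $\gamma_1, \ldots, \gamma_n$ be a basis of the subgroup of $\Gamma$ generated by the supports of the $f_l$, and regard the $f_l$ as Laurent polynomials over $K$ in the variables $X_i=X^{\gamma_i}$. Their nonzero terms $a_jX^{m_j}$ all lie in $C$. The system $(a_j,m_j)$ is therefore solvable in each valuation overring $V$: choose $x_i \in K^*$ whose value is the $V$-coordinate of $\gamma_i$. Hence it has a solution $x$ in $R$. Multiplying the $x_i$ by nonzero rational numbers, we may assume that the nonzero Laurent polynomial $g(f_1, \ldots, f_r)$ does not vanish at $x$. Then $f_1(x), \ldots, f_r(x)$ lie in $R$ and satisfy the given equations and inequations.
\end{proof}

\begin{theorem} \label{t:ae} For a domain $R$ containing $\Q$, the following statements are equivalent. \begin{enumerate}
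\item $R$ satisfies every $\forall\exists$-sentence that holds in all UFDs containing $\Q$.
\item $R$ satisfies the local-global principle for divisibility.
\item $R$ is existentially closed in a GCD domain.
\item $R$ is existentially closed in a directed union of UFDs containing $\Q$.
\end{enumerate}
\end{theorem}
\begin{proof} (1) $\ra$ (2): Let $(b_j/c_j,m_j)$, with $b_j,c_j \in R \setminus (0)$, be a divisibility system that is solvable in every valuation overring of $R$. It is then solvable in every valuation domain $W \supseteq R$, since it is solvable in $W \cap K$. On clearing denominators, we see that solvability is expressed by an existential formula $\sigma(b,c)$. Apply the compactness theorem to the theory of valuation domains together with the diagram of $R$. We obtain a tuple $d$ in $R$ and a quantifier-free formula $\delta$ such that $\delta(b,c,d)$ holds in $R$ and every valuation domain satisfies
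\begin{equation} \label{e:sentence} \forall b'\, \forall c'\, \forall d'\ \bigl(\delta(b',c',d') \to \sigma(b',c')\bigr). \end{equation}
We may include in $\delta$ the conditions $b_j'c_j' \ne 0$.

Every UFD $B$ also satisfies \eqref{e:sentence}. Indeed, if $\delta(b',c',d')$ holds in $B$, then it holds in $B_{(q)}$ for each prime element $q$. Hence the system $(b_j'/c_j',m_j)$ has a solution in $B_{(q)}$, and we may take its entries to be powers of $q$. Multiplying these solutions over the finitely many nonassociated primes that divide $\prod b_j'c_j'$, we obtain a solution in $B$. Since \eqref{e:sentence} is equivalent to a $\forall\exists$-sentence, it holds in $R$. Thus the given system is solvable in $R$.

(2) $\ra$ (3): This is Lemma~\ref{l:ec}.

(3) $\ra$ (4): Let $R$ be existentially closed in the GCD domain $C$, and let $C'$ be an ultrapower of $C$ with respect to a nonprincipal ultrafilter on $\mathbb N$. Then $C'$ is an elementary extension of $C$. Hence it is a GCD domain in which $R$ is existentially closed. It contains the corresponding ultrapower of $\Q$, which is an uncountable field. By Theorem~\ref{t:main}(2,3), $C'$ is a directed union of UFDs containing $\Q$.

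(4) $\ra$ (1): This follows from the preservation properties recalled above.
\end{proof}

\begin{corollary} \label{c:transfer} A $\forall\exists$-sentence holds in all UFDs containing $\Q$ if and only if it holds in all GCD domains containing $\Q$. \qed
\end{corollary}

We finish with a question of Houston and Zafrullah which, though independent of the results above, is answered by a GCD domain. A maximal $t$-ideal $M$ is \emph{$t$-super potent} if it contains a nonzero finitely generated ideal $I$ such that $I$ lies in no other maximal $t$-ideal and every finitely generated ideal containing $I$ is $t$-invertible. Using maximal ideals and ordinary invertibility instead, one obtains the notion of a \emph{$d$-super potent} maximal ideal. It is asked after \cite[Corollary 1.6]{hz} whether a maximal ideal can be a $t$-super potent maximal $t$-ideal without being $d$-super potent.

\begin{example} \label{e:question} There is a GCD domain with a maximal ideal that is a $t$-super potent maximal $t$-ideal but is not $d$-super potent.
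\end{example}
\begin{proof} Let $V=\Q+N$ be a valuation domain whose maximal ideal $N$ is the union of the primes properly contained in it. (One may take the lexicographic monomial valuation on $\Q(x_1,x_2, \ldots)$.) Let $R$ be the localization of $V[X]$ at $\Q[X] \setminus (0)$, and put $M=NR$. Then $R$ is a GCD domain, and $M$ is maximal because $R/M=\Q(X)$. As a directed union of principal ideals, $M$ is a $t$-ideal. Let $0 \ne a \in N$. Each element of $R \setminus M$ is associated to a primitive polynomial over $V$ and is therefore coprime to $a$. Hence $M$ is the only maximal $t$-ideal containing $a$. Since all nonzero finitely generated ideals of $R$ are $t$-invertible, $M$ is $t$-super potent.

On the other hand, a finitely generated ideal $I \subseteq M$ lies in $PR$ for some prime $P \subsetneq N$ of $V$. Choose $c \in N \setminus P$. Its image $\bar c$ in $V/P$ is a nonzero nonunit and is therefore transcendental over $\Q$. Thus $X \mapsto 1/\bar c$ defines a homomorphism from $R$ to the quotient field of $V/P$. Its kernel contains both $I$ and $cX-1$, and $cX-1 \notin M$. Hence $I$ lies in a maximal ideal other than $M$.
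\end{proof}

\end{document}
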